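\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\real}{\mathbb R}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{A strong Haken theorem for all $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann proved that a Heegaard surface in a compact orientable $3$-manifold can be isotoped to meet each member of a given family of disjoint spheres and disks in at most one circle. We remove both hypotheses on the manifold, allow the family to be infinite, and allow it to contain projective planes. No other surface can be added to the list. In the compact case the position can be reached by altering a spine only near the given family.
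\end{abstract}

\maketitle

Haken \cite{Ha} discovered that a Heegaard surface $T$ in a reducible $3$-manifold $M$ meets some essential sphere in a single circle. Casson and Gordon \cite{CG} proved the analogue for disks, and Ochiai \cite{Oc} the analogue for two-sided projective planes in closed manifolds. In these theorems the surface one ends with need not be isotopic to the surface one starts with. Scharlemann's strong Haken theorem \cite{Sc} removes this defect for spheres and disks when $M$ is compact and orientable. Other proofs have since been given by Hensel and Schultens \cite{HS} (for spheres) and by Taylor \cite{Ta2}. Moussard \cite{Mo} has a version for a class of sutured splittings, and Freedman and Scharlemann \cite{FS} have described how two of the resulting positions of $T$ can differ.

Here we determine the full range of the theorem. It holds in every $3$-manifold, and the surfaces for which it holds are exactly the sphere, the disk and the projective plane. Heegaard splittings of non-compact manifolds have been studied by Frohman and Meeks \cite{FM} and by Taylor \cite{Ta1}, and in that setting infinite families of spheres arise naturally, for example in infinite connected sums. Such a family poses a new problem. The known proofs induct on a finite complexity, such as genus. If one instead treats the spheres in turn, the isotopies need not converge: they may keep returning to one compact set, or carry a handle off to infinity. We will use just five isotopies, each supported on a locally finite union of disjoint compact sets.

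The plan is as follows. Section \ref{sect:intro} states the results and Section \ref{sect:bodies} collects what is needed about compression bodies. Sections \ref{sect:exchange} and \ref{sect:tight} prove the compact case, in a local form and without appeal to the earlier strong Haken theorems. Section \ref{sect:layers} cuts an arbitrary splitting into compact layers, and Section \ref{sect:final} completes the proof. The examples that rule out all other surfaces are in Section \ref{sect:examples}.

\section{Background and statements} \label{sect:intro}

We work in the PL category. Manifolds need not be compact or orientable, and may have boundary. Properly embedded surfaces are closed subsets, isotopies are ambient, and $\eta(\cdot)$ denotes a closed regular neighborhood.

Let $G$ be any surface, possibly empty or disconnected. A {\em compression body} $C$ is obtained from the disjoint union of $G \times [0,1]$ and some $3$-balls by attaching $1$-handles along a locally finite family of disjoint disks in $\inter G \times \{1\}$ and in the boundaries of the balls. Put $\bdd_- C = G \times \{0\}$ and let $\bdd_+ C$ be the closure of the rest of $\bdd C$. A family of arcs is {\em vertical} if $C$ can be built in this way so that the arcs are fibers $\{p\} \times [0,1]$ missing the $1$-handles. As in \cite{Sc}, a family of annuli running from $\bdd_- C$ to $\bdd_+ C$ is {\em vertical} if one can choose a spanning arc in each annulus so as to get a vertical family of arcs.

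A {\em Heegaard splitting} $M = A \cup_T B$ divides a $3$-manifold along a properly embedded surface $T$, without boundary, into compression bodies with $\bdd_+ A = T = \bdd_+ B$. The genus of $T$ may be infinite. Every $3$-manifold has such a splitting, coming from a triangulation.

\begin{defin}
A {\em positive system} in $M$ is a properly embedded surface $S$ each of whose components is a sphere, a disk or a projective plane. Following \cite{Sc}, $T$ is {\em aligned} with $S$ if it is transverse to $S$ and meets each component in at most one circle.
\end{defin}

There may be infinitely many components, they need not be essential, and the projective planes may be one-sided or two-sided.

\begin{thm} \label{thm:main}
Let $M = A \cup_T B$ be a Heegaard splitting of any $3$-manifold and let $S \subset M$ be a positive system. Then $T$ can be isotoped to be aligned with $S$. This can be done so that the annular components of $S \cap A$ are a vertical family in $A$, and those of $S \cap B$ are a vertical family in $B$.
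\end{thm}

The case in which $M$ is compact and orientable and $S$ has no projective planes is \cite[Theorem 1.3]{Sc}. Since handlebodies are irreducible and contain no projective planes, we get:

\begin{cor}
Suppose $\bdd M = \emptyset$ and no sphere in $S$ bounds a ball. Then $T$ can be isotoped to meet every component of $S$ in exactly one circle. In particular, if $S$ is a family of such spheres expressing $M$ as an infinite connected sum of closed manifolds, then every Heegaard splitting of $M$ is isotopic to a connected sum, along $S$, of splittings of the summands.
\end{cor}

For compact manifolds we prove more. Let $M$ be compact and let $R \subset \bdd M$ be any compact subsurface. Let $\Gamma \subset M$ be a finite graph that meets $\bdd M$ only in valence one vertices in $\inter R$. Isolated vertices and other valence one vertices are allowed. Put
$$A = \eta(R \cup \Gamma), \qquad B = \overline{M - A}, \qquad T = A \cap B,$$
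where $A$ is trimmed near $\bdd R$ so that $A \cap \bdd M = R$. Call $\Gamma$ a {\em spine} for $(M, R)$ if its {\em exterior} $B$ is a compression body with $\bdd_+ B = T$. Two spines are {\em equivalent} if their neighborhoods $A$ are isotopic rel $\bdd M$. Ordinary Heegaard splittings are the case $\bdd R = \emptyset$. The general case includes sutured splittings and bridge surfaces in link exteriors.

We always take $\bdd S$ transverse to $\bdd R$, and $\Gamma$ transverse to $S$ with no vertex on $S$.

\begin{defin}
A spine $\Gamma$ is {\em tight} on a component $Q$ of $S$ if either $Q \cap \Gamma = \emptyset$, or $Q \cap \Gamma$ is a single point and $Q \cap R = \emptyset$. It is {\em tight} on $S$ if it is tight on every component.
\end{defin}

When $\bdd S$ misses $\bdd R$, the frontier $T$ of a thin neighborhood of a tight spine is aligned with $S$.

\begin{thm} \label{thm:local}
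Let $M$ be compact, $\Gamma$ a spine for $(M,R)$, $S$ a positive system and $U$ any neighborhood of $S$. Then $\Gamma$ is equivalent to a spine $\Gamma'$ that is tight on $S$ and satisfies
$$\Gamma' - U = \Gamma - U, \qquad \Gamma' \cap S \subset \Gamma \cap S.$$
\end{thm}

So $S$ can be aligned without changing how the spine meets any closed set disjoint from $S$. It is the net change that is confined to $U$; the isotopy itself may travel through all of $M$.

Finally, the list of surfaces in Theorem \ref{thm:main} is complete.

\begin{thm} \label{thm:sharp}
Let $Q$ be a connected surface other than the sphere, the disk and the projective plane.
\begin{enumerate}
\item If $Q$ is compact, then for every $N$ there is a proper embedding of $Q$ in a compact $M = A \cup_T B$ such that every surface isotopic to $T$ and transverse to $Q$ meets $Q$ in more than $N$ circles.
\item If $Q$ is not compact, there is a proper embedding of $Q$ in some $M = A \cup_T B$ for which every such intersection is non-compact. If $Q$ is the plane, one can arrange that every such intersection consists of infinitely many circles.
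\end{enumerate}
\end{thm}

\section{Surfaces in compression bodies} \label{sect:bodies}

In this section $C$ is a compact connected compression body. Three facts are immediate from the handle description.
\begin{itemize}
\item[(C1)] $\bdd_+ C$ is connected and $\pi_1(\bdd_+ C) \to \pi_1(C)$ is onto.
\item[(C2)] The cocores of the $1$-handles generate $H_2(C, \bdd_+ C; \Z/2)$.
\item[(C3)] $C$ remains a compression body if a disk in the interior of $\bdd_+ C$ is reassigned to $\bdd_- C$, or a disk component of $\bdd_- C$ is reassigned to $\bdd_+ C$.
\end{itemize}
The next fact is also standard. We recall the proof, which does not use orientability.

\begin{lemma} \label{lemma:cut}
Cutting $C$ along a disk $Z$ with $\bdd Z \subset \inter \bdd_+ C$ gives a (possibly disconnected) compression body with the same negative boundary.
\end{lemma}

\begin{proof}
Removing an open ball from the interior of a compression body gives a compression body. So we may first fill in the spheres of $\bdd_- C$, after which $C$ is irreducible. Among all families $\Delta$ of disks that cut $C$ into balls and a collar of $\bdd_- C$, choose one meeting $Z$ in the fewest curves. By irreducibility none of these curves is a circle. If there were an arc, an outermost one in $Z$ would let us surger a disk of $\Delta$ into two disks. The three disks cut off a ball, so replacing the old disk by the new pair would give a better family. Hence $Z$ lies in one of the balls or in the collar, and there it cuts off a ball. Regluing along $\Delta$ attaches $1$-handles.
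\end{proof}

Let $P \subset C$ be a compact properly embedded surface and put $\bdd_+ P = P \cap \bdd_+ C$. We call $P$ {\em incompressible} if, whenever an embedded disk meets $P$ exactly in its boundary, that boundary bounds a disk in $P$. By an innermost disk argument, each component of an incompressible surface is incompressible. By the loop theorem, a connected two-sided incompressible surface is $\pi_1$-injective \cite[Chapter 6]{He}.

A {\em $\bdd$-compressing disk} for $P$ is a disk $E$ whose boundary is the union of arcs $\alpha = E \cap P$ and $\beta = E \cap \bdd C \subset \inter \bdd_+ C$, where $\alpha$ is {\em essential}, that is, not parallel in $P$ to an arc of $\bdd_+ P$. As usual, $\bdd$-compression preserves incompressibility.

\begin{lemma} \label{lemma:bcomp}
Suppose $P$ is connected and incompressible, and is either two-sided or disjoint from $\bdd_- C$. If $\bdd_+ P$ is disconnected then $P$ has a $\bdd$-compressing disk.
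\end{lemma}

\begin{proof}
Write $T = \bdd_+ C$. We may assume:
\begin{itemize}
\item[$(*)$] A simple closed curve in $T - P$ that bounds a disk in $C - P$ bounds a disk in $T - P$.
\end{itemize}
For otherwise, cut $C$ along the offending disk and keep the component containing $P$. This process stops, since each step compresses the compact surface obtained by cutting $T$ along $P$. A $\bdd$-compressing disk found afterwards can be slid off the copies of the cutting disks, and so serves in $C$.

Let $DC$ be the double of $C$ along $T$ and let $DP \subset DC$ be the double of $P$.

\medskip
{\bf Claim:} $DP$ is compressible.

By (C1) and van Kampen's theorem, $\pi_1(C) \to \pi_1(DC)$ is onto. Its left inverse, induced by the folding map $DC \to C$, is therefore an isomorphism. Take an arc in $P$ joining distinct components of $\bdd_+ P$. Its double folds to a null-homotopic loop, so it is null-homotopic in $DC$. But it crosses a component of $\bdd_+ P$ exactly once, so it is not null-homotopic in $DP$. This proves the claim if $P$ is two-sided.

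If $P$ is one-sided then $DP$ is closed, and by (C2) it is homologous mod $2$ to a union of disjoint spheres. Were $DP$ incompressible, surgery along innermost disks in $DP$ would make these spheres disjoint from $DP$ without changing their total class. Every loop in $DP$ would then have even intersection number with $DP$, so $DP$ would be two-sided. This proves the claim.
\medskip

Choose a compressing disk $D$ for $DP$ that meets $T$ transversally in the fewest curves. If $D \cap T$ contained circles, one innermost in $D$ would bound a disk in $T - P$ by $(*)$, and surgery of $D$ along an innermost subdisk of that disk would reduce $D \cap T$. Also $D \cap T \neq \emptyset$, since $P$ is incompressible. So an outermost arc $\beta$ of $D \cap T$ cuts off from $D$ a disk $E$ lying in one copy of $C$, with $\bdd E = \alpha \cup \beta$ and $\alpha \subset P$.

Suppose $\alpha$ is parallel in $P$ to an arc $\alpha' \subset \bdd_+ P$. Push the union of $E$ and the disk of parallelism off $P$ and apply $(*)$. It follows that $\alpha' \cup \beta$ bounds a disk $E' \subset T$ whose interior misses $P$. Among the arcs of $D \cap E'$, including $\beta$, take one that is outermost toward $\alpha'$, and surger $D$ along the subdisk of $E'$ that it cuts off. The result is two disks, each meeting $T$ in fewer curves than $D$. Since $\bdd D$ is a band sum of their boundaries, one of them is a compressing disk. This contradiction shows that $\alpha$ is essential.
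\end{proof}

\section{Exchanges: slides and stem swaps} \label{sect:exchange}

In this section and the next, $M, R, \Gamma$ and $S$ are as in Theorem \ref{thm:local}. Take $A = \eta(R \cup \Gamma)$ so thin that $S \cap A$ consists of a collar on each component of $S \cap R$ and a meridian disk at each point $v \in S \cap \Gamma$. Denote the boundary of this disk by $\mu_v \subset T$.

\begin{defin}
Let $\alpha \subset S$ be an arc from $v \in S \cap \Gamma$ to a different point $w \in S \cap (\Gamma \cup \inter R)$, with interior disjoint from $\Gamma \cup \bdd M$. Let $h, h'$ be short segments of $\Gamma$ leaving $v$ on the two sides of $S$. Add $\alpha$ to $\Gamma$, delete the interior of $h$, and push $\alpha$ slightly off $S$ to the side of $h'$, letting its end $w$ slide along $\Gamma$ or $R$. This is an {\em exchange} along $\alpha$. It is {\em legal} if the new graph is a spine equivalent to $\Gamma$.
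\end{defin}

An exchange alters $\Gamma$ only near $\alpha$, and its effect on $\Gamma \cap S$ is to delete $v$. We give two criteria for legality. In both, $\alpha$ is taken to meet $A$ only in two short end segments. The first is the edge slide of Scharlemann and Thompson \cite{ST}.

\begin{lemma} \label{lemma:slide}
Suppose there is a disk $E \subset B$ whose boundary is the union of $\alpha \cap B$ and an arc $\beta = E \cap \bdd B \subset T$ that meets $\mu_v$ only in one endpoint. Then one of the two exchanges along $\alpha$ is legal.
\end{lemma}

Note that $E$ is allowed to cross $S$ in any way.

\begin{proof}
Let $h$ be on the side of $\mu_v$ from which $\beta$ departs, and put $A^+ = A \cup \eta(\alpha)$. The part of $E$ outside $A^+$ is a disk whose boundary crosses a meridian of $\alpha$ once and a meridian of $h$ once. Attach a $2$-handle to $A^+$ along this disk. It cancels either of the two corresponding $1$-handles. So the result is isotopic both to $A$ and to a regular neighborhood of $R \cup (\Gamma - \inter h) \cup \alpha$.
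\end{proof}

The second is a form of Scharlemann's stem swap \cite[Section 5]{Sc}.

\begin{lemma} \label{lemma:swap}
Suppose a sphere $\Sigma \subset \inter M - \alpha$ meets $\Gamma$ transversally in a single point, namely the end $v' \neq v$ of $h'$. Then the exchange along $\alpha$ that deletes $h$ is legal.
\end{lemma}

\begin{proof}
The exchange replaces the arc $\sigma = h' \cup h$ by the arc $\sigma' = h' \cup \alpha$. Write $A = A_0 \cup \eta(\sigma)$, where $\eta(\sigma)$ is a $1$-handle with one foot the disk $\Sigma \cap A$. Cut $B$ along the disk $\Sigma \cap B$, and let $B_1$ be the component adjacent to $\eta(\sigma)$. It is a compression body by Lemma \ref{lemma:cut}.

The manifold $V = B_1 \cup \eta(\sigma)$ is obtained from $B_1$ by attaching a $2$-handle. One of its boundary components is a copy of $\Sigma$. Let $T_0 \subset \bdd V$ be the surface along which $V$ meets $A_0$, omitting the foot $\Sigma \cap A$. Both $\sigma$ and $\sigma'$ can be regarded as arcs in $V$ from $v'$ to $T_0$. The surface $T_0$ is obtained from $\bdd_+ B_1$ by replacing one disk with another, and by deleting the second copy of $\Sigma \cap B$ if it too lies on $B_1$. So by (C1), $T_0$ is connected and $\pi_1(T_0) \to \pi_1(V)$ is onto. Hence $\sigma$ and $\sigma'$ are homotopic in $V$ through paths from $v'$ to $T_0$.

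A generic such homotopy is an isotopy except for finitely many self-crossings. Each of these can be achieved by an isotopy, using the light-bulb trick: push the strand that comes later on the arc along the earlier part of the arc to $v'$, and pass it over the boundary sphere. The resulting isotopy of arcs slides the $1$-handle $\eta(\sigma)$ over $A_0$ to $\eta(\sigma')$.
\end{proof}

\section{Tightening a spine} \label{sect:tight}

The first lemma uses a hierarchy of arcs, in the manner of Jaco \cite[Chapter II]{Ja} and Ochiai \cite{Oc}.

\begin{lemma} \label{lemma:incomp}
If $S \cap B$ is incompressible in $B$ and $\Gamma$ is not tight on $S$, then there is a legal exchange.
\end{lemma}

\begin{proof}
Let $Q$ be a component on which $\Gamma$ is not tight, and put $P = Q \cap B$. Then $P$ is connected and incompressible, while $\bdd_+ P$ is disconnected and includes at least one circle $\mu_v$. If $P$ is one-sided then $Q$ is a projective plane, so $P$ misses $\bdd_- B$. Thus Lemma \ref{lemma:bcomp} applies.

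$\bdd$-compress $P$, and continue in the same way with each resulting component whose intersection with $T$ is disconnected. Treat each component separately, ignoring the others. Call the connected surfaces that arise {\em descendants} of $P$. A descendant consists of a subsurface of $P$ together with {\em scars}, which are copies of $\bdd$-compressing disks, each with one edge on $T$. At each step isotope the new $\bdd$-compressing disk so that its arc in the descendant misses the scars. The arcs used are then disjoint arcs in $P$ with ends on $\bdd_+ P$. None is inessential and no two are parallel, so the process stops.

Each circle $\mu_v \subset \bdd P$ meets one of these arcs. Otherwise it would be the whole intersection of some final descendant with $T$, whereas that intersection also contains the edge of a scar. Let $\alpha_v$ be the first arc to meet $\mu_v$. When $\alpha_v$ is used, all of $\mu_v$ still lies in the descendant being $\bdd$-compressed. So the $\bdd$-compressing disk meets $\mu_v$ only in endpoints of $\alpha_v$. If exactly one end of $\alpha_v$ is on $\mu_v$, extend $\alpha_v$ through $Q \cap A$ to an arc from $v$ to another point of $\Gamma \cup \inter R$. Lemma \ref{lemma:slide} then gives a legal exchange.

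It remains to exclude the possibility that every $\alpha_v$ has both ends on $\mu_v$. In that case the arcs close up to disjoint simple closed curves $\ell_v \subset Q$, one through each $v \in Q \cap \Gamma$. At least one bounds a disk in $Q$. This is clear if $Q$ is a sphere or a disk. If $Q$ is a projective plane there are at least two curves, and being disjoint they cannot both be one-sided. Choose $\ell_v$ bounding an innermost disk. No other point $u$ of $\Gamma$ lies in this disk, since $\ell_u$ would lie there too. So $\alpha_v$ and an arc of $\mu_v$ cobound a disk in $P$. The arcs used before $\alpha_v$ miss $\mu_v \cup \alpha_v$, so they miss this disk. Hence $\alpha_v$ was inessential in its descendant, a contradiction.
\end{proof}

\begin{prop} \label{prop:exchange}
If $\Gamma$ is not tight on $S$, then there is a legal exchange.
\end{prop}

\begin{proof}
Let $s$ be the number of sphere components of $S$ that meet $\Gamma$. We induct on $|\Gamma \cap S| - s \geq 0$. By Lemma \ref{lemma:incomp} we may suppose that $S \cap B$ has a compressing disk $D \subset B$, with boundary on a component $Q$ of $S$. A product neighborhood $D \times I$ shows that $\bdd D$ is two-sided in $Q$, so it bounds a disk in $Q$. Every disk that it bounds in $Q$ meets $\Gamma$, since otherwise that disk would lie in $B$.

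Compressing $S$ along $D$ therefore replaces $Q$ by a sphere $\Sigma_0$ that meets $\Gamma$ and a surface homeomorphic to $Q$. The result is a positive system $S^*$ with $\Gamma \cap S^* = \Gamma \cap S$, in which $s+1$ spheres meet $\Gamma$.

\medskip
{\bf Case 1:} $\Gamma$ is not tight on $S^*$.

By induction there is a legal exchange along an arc $\alpha \subset S^*$. The two disks $D \times \bdd I$ miss $\Gamma$, so an isotopy preserving $S^*$ and fixing $\Gamma$ moves $\alpha$ off them. Now $\alpha \subset S$, and the exchange along it is still legal.

\medskip
{\bf Case 2:} $\Gamma$ is tight on $S^*$.

Then $\Sigma_0 \cap \Gamma$ is a single point $v$, and the component of $S$ on which $\Gamma$ is not tight must be $Q$. So there is an arc $\alpha \subset Q$ from $v$ to another point of $\Gamma \cup \inter R$, with interior disjoint from $\Gamma \cup \bdd M$. Let $\Sigma$ be a parallel copy of $\Sigma_0$ on the side away from $D \times I$. It is disjoint from $S$ and meets $\Gamma$ in one point, adjacent to $v$. Apply Lemma \ref{lemma:swap}.
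\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Apply Proposition \ref{prop:exchange} repeatedly. Each exchange can be made within $U$, removes one point of $\Gamma \cap S$ and creates none.
\end{proof}

The freedom to choose $R$ gives a quick route to verticality.

\begin{cor} \label{cor:vertical}
Suppose $\bdd S \cap \bdd R = \emptyset$. Then $\Gamma$ is equivalent to a tight spine for which the annuli of $S \cap A$ and of $S \cap B$ are vertical families.
\end{cor}

\begin{proof}
For any tight spine the annuli in $A$ are collars of the circles $S \cap R$, and these are vertical. Annuli in $B$ can come only from the disks $Q_1, \dots, Q_m$ of $S$ whose boundaries lie in $\bdd_- B$.

Choose points $p_i \in \bdd Q_i$ and a vertical family of arcs $\omega_i \subset B$ starting at the $p_i$, with a short initial segment of $\omega_i$ lying in $Q_i$. Put $A^\# = A \cup \bigcup \eta(\omega_i)$. It meets $\bdd M$ in the union $R^\#$ of $R$ and small disks $d_i$ centered at the $p_i$. Because the $\omega_i$ are vertical, $A^\#$ is the neighborhood of a spine for $(M, R^\#)$. By Theorem \ref{thm:local} there is a homeomorphism $f$, isotopic to the identity rel $\bdd M$, carrying $A^\#$ to the neighborhood of a tight spine. This spine misses each $Q_i$, since $Q_i$ meets $R^\#$. By uniqueness of collars we may take $f$ to be the identity near the $d_i$.

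Remove from $A^\#$ very thin collars $d_i \times [0, \epsilon)$, and call the result $A^\flat$. This is $A$ with a finger pushed most of the way along each $\omega_i$. So it is isotopic to $A$, and the arcs $\{p_i\} \times [0, \epsilon]$ are a vertical family in its exterior. The same is then true of $f(A^\flat)$. Moreover $f(A^\flat)$ is the neighborhood of a tight spine for $(M,R)$: join the edges that ended on the two halves of $d_i - Q_i$ to the two ends of a short arc crossing $Q_i$ once. The part of $Q_i$ outside $f(A^\flat)$ is an annulus spanned by $\{p_i\} \times [0, \epsilon]$, as required.
\end{proof}

\section{Cutting $M$ into compact layers} \label{sect:layers}

Now let $M = A \cup_T B$ and $S$ be as in Theorem \ref{thm:main}. We may assume that $M$ is connected. We will express $T$ as an amalgamation, in the sense of Schultens \cite{Sch}, of splittings of compact pieces; amalgamation is also central to \cite{Ta2}. What matters here is that the roles of $A$ and $B$ alternate from one piece to the next. This keeps a change made in one piece from spreading to the others.

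\begin{defin}
A {\em layering} of $M = A \cup_T B$ consists of the following.
\begin{itemize}
\item A locally finite decomposition $M = W_0 \cup W_1 \cup \cdots$ into compact submanifolds, possibly disconnected or empty, such that $F_n = W_n \cap W_{n+1}$ is a properly embedded surface and $W_n \cap W_m = \emptyset$ for $|n - m| > 1$. Put $F = \bigcup F_n$. Let $G_n = W_n \cap \bdd_- A$ for $n$ odd, and $G_n = W_n \cap \bdd_- B$ for $n$ even.
\item Spines $\Gamma_n$ for $(W_n, F_{n-1} \cup F_n \cup G_n)$, disjoint from each other and from $\bdd F$.
\item Disjoint regular neighborhoods $N_n$ of $G_n \cup \Gamma_n$ in $W_n$ such that
$$A = \bigcup_{n \text{ odd}} N_n \ \cup \bigcup_{n \text{ even}} \overline{W_n - N_n}.$$
\end{itemize}
\end{defin}

Here $F_{-1} = \emptyset$. The same formula with the parities reversed describes $B$.

\begin{lemma} \label{lemma:layer}
There is a layering such that $\bdd F \cap \bdd S = \emptyset$ and no component of $S$ meets two different $F_n$.
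\end{lemma}

\begin{proof}
The circles of $\bdd S$ are disjoint and locally finite, so there is a locally finite family of disjoint circles in $\bdd M - \bdd S$ that cuts $\bdd M$ into compact pieces. Choose the handle structures of $A$ and $B$ so that the product annuli over these circles miss the $1$-handles. These annuli and the cocores of the $1$-handles divide $A$ and $B$ into compact connected pieces, which we call {\em $A$-cells} and {\em $B$-cells}.

Form a graph whose vertices are the cells and the components of $S$, two being adjacent if they intersect. It is connected and locally finite. Let $d$ denote distance from a fixed vertex. Let $W_n$ be the union of the $B$-cells with $5n \leq d \leq 5n+4$ and the $A$-cells with
$$5n - 1 \leq d \leq 5n+5 \quad (n \text{ even}), \qquad 5n+1 \leq d \leq 5n+3 \quad (n \text{ odd}).$$
Each cell belongs to exactly one $W_n$, and each $W_n$ is compact. If $|n-m| > 1$, the values of $d$ on cells of $W_n$ and $W_m$ differ by at least $4$. So $W_n$ and $W_m$ are disjoint and no component of $S$ meets both. In particular no component meets two different $F_n$.

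Suppose $n$ is even, and let $N_n$ be the union of the $B$-cells of $W_n$. Every $A$-cell that meets $N_n$ belongs to $W_n$. Hence $W_n$ is a submanifold whose frontier consists of cocores, product annuli and a subsurface of $T$, and $N_n$ meets this frontier only in cocores and product annuli of $B$. Extend the cores of the $1$-handles of $B$ to $\bdd_- B$ and to the centers of the balls, and let $\Gamma_n$ be the part of the resulting graph that lies in $N_n$. Then $N_n$ is a regular neighborhood of $G_n \cup \Gamma_n$ in $W_n$. The exterior of $F_{n-1} \cup F_n \cup G_n \cup \Gamma_n$ is a slightly shrunken copy of the union of the $A$-cells of $W_n$. This is a compression body with negative boundary $W_n \cap \bdd_- A$, so $\Gamma_n$ is a spine.

If $n$ is odd, every $B$-cell that meets an $A$-cell of $W_n$ belongs to $W_n$, and the same argument applies with $A$ and $B$ reversed.
\end{proof}

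In the next two lemmas $T$ is moved by an isotopy supported in an arbitrarily small neighborhood of $W_n$. We call this an isotopy {\em near $W_n$}. Small adjustments for general position are made without comment.

\begin{lemma} \label{lemma:replace}
Let $S' \subset W_n$ be a positive system with $\bdd S' \cap \bdd F = \emptyset$. After an isotopy of $T$ near $W_n$ there is a layering, with the same $W_m$ for all $m$ and the same $\Gamma_m$ for $m \neq n$, in which $\Gamma_n$ is tight on $S'$. If $S' \cap F = \emptyset$, we may also arrange that the annuli of $S'$ in $N_n$ and in $\overline{W_n - N_n}$ are vertical families.
\end{lemma}

\begin{proof}
Say $n$ is odd. Put $R_n = F_{n-1} \cup F_n \cup G_n$ and $H = W_n \cap (N_{n-1} \cup N_{n+1})$. Then $H$ consists of disks around the ends of $\Gamma_{n \pm 1}$ and a collar of $\bdd R_n$ in $R_n$. Thin $N_{n \pm 1}$ near $W_n$ so that $H$ misses $\bdd S'$, and put $R = \overline{R_n - H}$. By (C3), a graph that meets $\bdd W_n$ only in $\inter R$ is a spine for $(W_n, R)$ if and only if it is a spine for $(W_n, R_n)$.

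We have $A \cap W_n = R \cup N_n$. Push $T \cap \bdd W_n$ slightly into $W_n$, fixing $\bdd R$, so that $A \cap W_n$ becomes $\eta(R \cup \Gamma_n)$. Corollary \ref{cor:vertical} gives an isotopy of $W_n$ rel boundary that carries this to $\eta(R \cup \Gamma'_n)$, where $\Gamma'_n$ is tight and the annuli are vertical. Extend the isotopy by the identity. Finally shrink the collar of $R \cap F$ back to $F$. The result is the layering with $\Gamma'_n$ in place of $\Gamma_n$.
\end{proof}

\begin{lemma} \label{lemma:transfer}
Let $m = n \pm 1$ and let $Z$ be a properly embedded disk in $W_n$ with boundary in the interior of $W_n \cap W_m$. After an isotopy of $T$ near $W_n$ there is a layering in which a thin product neighborhood $Z \times I$ has been transferred from $W_n$ to $W_m$. All other layers and their spines are unchanged.
\end{lemma}

\begin{proof}
Again say $n$ is odd. Apply Lemma \ref{lemma:replace} to $Z$. Since $\bdd Z \subset F$, tightness means that $\Gamma_n \cap Z = \emptyset$. So we may take $Z \times I$ disjoint from $N_n \cup N_m$. Transfer it to $W_m$. Keep $\Gamma_n$, and add to $\Gamma_m$ the arc $\{z\} \times I$, where $z \in \inter Z$.

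The exterior of $\Gamma_n$ has been cut along a disk, so it is still a compression body by Lemma \ref{lemma:cut}. The exterior of $\Gamma_m$ has changed only by a collar on an annulus in its positive boundary. So both graphs are spines. The formula in the definition of a layering now gives
$$A \cup \big( \overline{Z - \eta(z)} \times I \big).$$
This is $A$ with a collar added on the annulus $\bdd Z \times I \subset T$, so it is obtained from $A$ by an isotopy supported near $Z$.
\end{proof}

\section{Proof of the main theorem} \label{sect:final}

Isotopies whose supports form a locally finite family of disjoint compact sets can be performed simultaneously, as a single isotopy of $M$. We use this three times in the next proposition and twice more afterwards.

\begin{prop} \label{prop:disjoint}
After an isotopy of $T$ there is a layering with $F \cap S = \emptyset$.
\end{prop}

\begin{proof}
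Begin with the layering of Lemma \ref{lemma:layer}, in general position with respect to $S$. Fix $n$. Then $F_n \cap S$ consists of finitely many circles. Each is two-sided in $S$, because $F_n$ is two-sided in $M$, and so each bounds a disk in $S$. Let $Z$ be an innermost such disk. The component of $S$ containing $Z$ meets no other $F_m$, so $Z$ is properly embedded in $W_n$ or in $W_{n+1}$. Lemma \ref{lemma:transfer} compresses $F_n$ along $Z$, removing one circle of $F_n \cap S$ and creating none.

Finitely many such steps make $F_n$ disjoint from $S$. They do not change the set $W_n \cup W_{n+1}$, nor any other layer or its spine, and the isotopies are supported in a small neighborhood of $W_n \cup W_{n+1}$.

As $n$ runs through a residue class mod $3$, the sets $W_n \cup W_{n+1}$ are disjoint and locally finite. So all $F_n$ in one class can be treated simultaneously. Treat the three classes in turn.
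\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the layering of Proposition \ref{prop:disjoint}. Each $S_n = S \cap W_n$ is a compact positive system in $W_n$, disjoint from $F$. Apply Lemma \ref{lemma:replace} to $S_n$, first for all odd $n$ simultaneously and then for all even $n$ simultaneously. The second isotopy can be taken to have support disjoint from the $S_n$ with $n$ odd. Now each $\Gamma_n$ is tight on $S_n$, and away from $F$ the surface $T \cap W_n$ is the frontier of $N_n$. So $T$ is aligned with $S$.

We check verticality in $B$; the case of $A$ is symmetric. $B$ is the union of the compression bodies $N_n$, $n$ even, and $\overline{W_n - N_n}$, $n$ odd. The $n$th of these has negative boundary $W_n \cap \bdd_- B$, and contains a vertical family of spanning arcs for its annuli of $S$. These pieces are glued along disks in their positive boundaries and along annuli adjacent to the circles $\bdd F \cap \bdd_- B$. The gluing regions miss the chosen arcs. So we can isotope the handle structure of each piece, fixing those arcs, until the gluing annuli are the sides of its product part and the gluing disks miss its $1$-handles. Gluing along the annuli then assembles the product parts into $\bdd_- B \times [0,1]$, and gluing along the disks amounts to attaching further $1$-handles. The chosen arcs are fibers of this structure on $B$.
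\end{proof}

\section{The examples} \label{sect:examples}

We prove Theorem \ref{thm:sharp}. The compact examples come from gluing a Seifert fibered piece to a knot exterior, with fiber matched to meridian. That this gives unexpectedly small Heegaard genus was observed by Kobayashi \cite{Ko} and exploited by Schultens and Weidmann \cite{SW}. For the failure of Haken's theorem for tori, see also \cite{Th}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Here $\chi(Q) \leq 0$. There are a two-sided simple closed curve $c \subset \inter Q$ and a homomorphism $\rho : \pi_1(Q) \to \Z/4$ with $\rho(c) = 2$. For the M\"obius band take $c$ parallel to the boundary. In every other case there is a two-sided curve that is non-zero in $H_1(Q; \Z/2)$. Below, $O(1)$ denotes a quantity bounded in terms of $Q$ alone.

\medskip
{\bf The manifold.} Let $X$ be the exterior of the connected sum of $k-1$ trefoils, placed in $k$-bridge position. The part of $X$ above the bridge sphere is a boundary connected sum of $k$ solid tori, and the annulus $a_j \subset \bdd X$ surrounding the $j$th upper bridge is longitudinal on the $j$th of them. The rest of $X$ is obtained by attaching $2$-handles away from the $a_j$. Glue a solid torus $V_j$ to $X$ along each $a_j$, so that $a_j$ winds twice around $V_j$. The resulting manifold $X'$ is again a genus $k$ handlebody with $2$-handles attached.

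Take a meridional annulus in $\bdd X$ containing all the $a_j$ in its interior, and push its interior into $X$ to get a properly embedded annulus $a \subset X'$. Form $M$ by gluing $\overline{Q - \eta(c)} \times [-1,1]$ to $X'$ along a neighborhood of $\bdd a$. Do this so that $a$ and the middle level together form a copy of $Q$, with $a = \eta(c)$, that separates $M$. Then $M$ has a handle decomposition with $k + O(1)$ one-handles, and so a Heegaard splitting in which $A$ is a handlebody of genus $g \leq k + O(1)$.

$M$ is irreducible, being built from irreducible pieces glued along incompressible annuli. The two sides $M_1, M_2$ of $Q$ have groups
$$\pi_1(M_1) = \langle \pi_1(Q), x_1, \dots, x_k \mid x_j^2 = c \rangle, \qquad \pi_1(M_2) = \pi_1(Q) *_{c = \mu} \pi_1(X),$$
where $\mu$ is a meridian. So $\pi_1(Q)$ injects into each as a proper subgroup. Let $r_i$ be the rank of $\pi_1(M_i)$.

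\medskip
{\bf A lower bound on the ranks.} The first group maps onto $(\Z/2)^k$, so $r_1 \geq k$. For the second, use the group of affine maps of the field $\mathbb F_9$, which has order $72$. Regard $\Z/4$ as a group of dilations, so that $\rho(c)$ is $t \mapsto -t$. For each $b \in \mathbb F_9$ the trefoil group $\langle \mu, y \mid \mu y \mu = y \mu y \rangle$ has a representation sending $\mu$ to $t \mapsto -t$ and $y$ to $t \mapsto b - t$. So $\rho$ extends over $\pi_1(M_2)$ in at least $9^{k-1}$ ways. Hence $72^{r_2} \geq 9^{k-1}$, and $r_2 \geq (k-1)/2$.

\medskip
{\bf An upper bound on the ranks.} Isotope $T$ to minimize the number $n$ of circles in $T \cap Q$. Then $n \geq 1$, since $A$ carries $\pi_1(M)$ and cannot contain $Q$. As $Q$ is incompressible and $M$ is irreducible, minimality implies that $Q \cap A$ is incompressible in $A$. So it cuts $A$ into handlebodies \cite[Theorem 5.2]{He}. The surface $Q \cap A$ has at most $n$ components, and $\chi(Q \cap A) \geq \chi(Q) - n$. So there are at most $n+1$ handlebodies, and their total genus is at most $g + 2n - \chi(Q)$.

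A loop $\gamma$ in $M_i$, based in $Q \cap A$, is homotopic in $M$ to a loop in $A$. Make the homotopy transverse to $Q$, and remove the circles in the preimage of $Q$ using $\pi_1$-injectivity. The region adjacent to $\gamma$ then gives a homotopy in $M_i$ from $\gamma$ to a loop in $Q \cup (A \cap M_i)$. So $\pi_1(M_i)$ is generated by $\pi_1(Q)$, the groups of the handlebodies in $M_i$, and at most $n$ further elements. Therefore
$$k + \frac{k-1}{2} \leq r_1 + r_2 \leq g + 4n + O(1) \leq k + 4n + O(1).$$
Thus $n \geq k/8 - O(1)$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Regard $Q$ as a level surface in $M = Q \times S^1$ and let $T$ be any Heegaard surface. A loop in general position can be homotoped into $T$ within the cells that it meets, where cells are as in the proof of Lemma \ref{lemma:layer}. So as $x$ goes to infinity in $Q$, the loops $\{x\} \times S^1$ are homotopic to loops in $T$ that also go to infinity. Each of these must cross $Q$. Hence $T \cap Q$ is not compact.

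For the plane one might still hope to make $T \cap Q$ a single line. Let $r_0 \subset \real^3$ be a proper ray that runs radially outward, except for a trefoil tied in each shell $j < |x| < j+1$. The groups $\pi_1(\{|x| > j\} - r_0)$ are non-abelian and inclusions induce injections between them. For a straight ray the corresponding groups are cyclic. So no homeomorphism of $\real^3$ straightens $r_0$.

Let $Q$ be a properly embedded plane containing $r_0$, for instance the boundary of a regular neighborhood of a parallel ray. Choose a closed discrete set $L \subset \real^3 - Q$ with infinitely many points on each side of $Q$. Some homeomorphism of $\real^3$ carries $L$ into a flat plane, so $L$ lies in a standard plane $\Pi$. Put $M = \real^3 - L$ and $T = \Pi - L$. Each side of $T$ is cut into compact balls by a locally finite family of hemispheres, so $T$ is a Heegaard surface.

Let $T'$ be isotopic to $T$ and transverse to $Q$. An isotopy fixes the ends of $M$, so $\Pi' = T' \cup L$ is the image of $\Pi$ under a homeomorphism of $\real^3$. If $T' \cap Q$ were compact, the complement of a large disk in $\Pi'$ would lie on one side of $Q$ and contain all but finitely many points of $L$. So $T' \cap Q$ is not compact.

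Suppose $T' \cap Q$ contains a proper ray $r$. Any two proper rays in a plane are ambient isotopic there, and such an isotopy extends over a bicollar. Applied to $\Pi'$, this shows that $r$ can be straightened by a homeomorphism of $\real^3$. Applied to $Q$, it shows that $r$ can be carried to $r_0$. This is a contradiction, so $T' \cap Q$ consists of infinitely many circles.
\end{proof}

\end{document}
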